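\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Simple symmetry groups of Boolean functions]{Simple symmetry groups of Boolean functions: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boolean functions, hypergraphs, relation groups, simple groups, distinguishing number, factorizations.}

\begin{document}

\begin{abstract}
Grech and Kisielewicz determined which abstractly simple permutation groups are symmetry groups of Boolean functions, or equivalently, automorphism groups of hypergraphs. We give a short proof of their theorem. We start from the same known facts about primitive groups, but the passage to imprimitive and intransitive actions, which required many computer calculations, is now done by hand. The main new step is that any two nontrivial actions of a nonabelian simple group have set stabilizers whose product is not the whole group.
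\end{abstract}

\maketitle

\section{Introduction}

Frucht's theorem implies that the symmetries of a Boolean function can form any finite abstract group. The question changes when the action on the variables is prescribed as well. A function invariant under all even permutations of its variables, for instance, is invariant under the odd ones too. Clote and Kranakis \cite{CK}, motivated by parallel complexity, asked which permutation groups occur.

Let $\Omega$ be the set of variables, and identify each input with a subset of $\Omega$. A $k$-valued Boolean function is then a map $F\colon P(\Omega)\to\{0,\dots,k-1\}$ on the power set. Its \emph{symmetry group} consists of the permutations $g$ of $\Omega$ such that $F(xg)=F(x)$ for all $x\subseteq\Omega$. These groups form the class $BGR(k)$, and $BGR$ denotes the union of these classes over $k\ge 2$. A two-valued function is just a family of subsets, so the members of $BGR(2)$ are the automorphism groups of hypergraphs. They are also known as \emph{relation groups}.

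Kisielewicz \cite{kis} observed that the regular Klein four group lies in $BGR$ but not in $BGR(2)$. Dalla Volta and Siemons \cite{SV} classified the primitive relation groups, building on work of Seress \cite{ser}. Grech and Kisielewicz \cite[Theorem~6.1]{GK} then settled the problem for all actions of simple groups. Up to fixed points, the simple groups outside $BGR(2)$ are $C_5$, $PSL(2,8)$ on nine points, and $A_n$ acting in parallel on fewer than $\log_2 n$ copies of its natural domain. None of them belongs to $BGR$. (See also their later paper \cite{GK2}. Our comparisons and numbering refer to \cite{GK}.)

The proof in \cite{GK} is driven by regular sets, that is, subsets with trivial stabilizer. Fourteen simple primitive groups besides the alternating ones have no such set. Their parallel multiples, their sums twisted by outer automorphisms, and their mixed sums are treated group by group with GAP, and so are several imprimitive actions.

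The purpose of this note is to give a simpler proof. To attach an orbit $\Gamma$ to an invariant set $\Delta$, we need no regular set. It is enough to have subsets $x\subseteq\Delta$ and $y\subseteq\Gamma$ with $G\ne G_xG_y$. Such subsets always exist, essentially because a non-alternating primitive action has a set stabilizer of order less than $\sqrt{|G|}$. This one argument replaces the analysis of sums in \cite[Lemmas~5.2 and 5.5--5.7]{GK}. For imprimitive groups, a single lemma replaces the three reductions in \cite[Section~3]{GK}. It asks only for a coloring of the blocks whose stabilizer fixes a suitable point, which is easy to find by hand.

We quote three theorems on primitive groups, all of which are also used in \cite{GK}. Two of them rest on the classification of finite simple groups and on computations by their authors. We add no machine computation and assume no result of \cite{GK}. The further theorems of that paper, on regular sets and on subgroups, are not reproved here.

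Several devices are borrowed. Coloring blocks by intersection sizes appears in \cite[Lemma~2.2]{DHM} and \cite[Section~3]{GK}, where it is traced to \cite{DuHM}. The treatment of parallel multiples follows \cite[Lemma~5.3]{GK}, and marking an orbit by complements of points comes from \cite[Lemma~5.2]{GK}. The role of factorizations is analogous to that in Wielandt's dissection theorem for ordered binary relations \cite{wie}. Obtaining a square root bound from two stabilizers with trivial intersection is a standard trick.

Section~\ref{s:pre} fixes the notation and states the quoted theorems. Sections~\ref{s:ti}, \ref{s:pm} and~\ref{s:is} deal with imprimitive groups, parallel multiples and general intransitive groups, respectively. The classification is assembled in Theorem~\ref{th:main}.

\section{Prerequisites}\label{s:pre}

All groups are finite and act on the right, and permutation isomorphic groups are identified. For standard facts on small groups we refer to \cite{DM}. The symbols $A_n$, $C_p$ and $PSL(2,8)$ denote the natural actions, of degrees $n$, $p$ and $9$. We write $G^\Delta$ for the group induced by $G$ on an invariant set or block system $\Delta$. If $G$ is simple and acts nontrivially on $\Delta$, then it acts faithfully.

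The orbit and the stabilizer of a point, subset or coloring $x$ are denoted by $x^G$ and $G_x$. A \emph{relation} on $\Omega$ is a family $R\subseteq P(\Omega)$, and it \emph{defines} the group $\G(R)$ of all permutations of $\Omega$ preserving $R$. These are exactly the groups in $BGR(2)$.

A \emph{coloring} of $\Delta$ is a function $c$ on $\Delta$, and permutations act on colorings by $(cg)(\delta g)=c(\delta)$. Let $H\le\Sym(\Delta)$. We call $c$ \emph{regular} for $H$ if $H_c=1$, and we say that $c$ \emph{defines} $H$ if $H$ is the full stabilizer of $c^H$ in $\Sym(\Delta)$. Neither property depends on the names of the colors. An injective coloring is regular for, and defines, every $H$. The \emph{distinguishing number} $D(H)$ is the least number of colors in a regular coloring. Finally, $H$ is \emph{set-transitive} if it is transitive on the $k$-subsets for every $k$.

The first two quoted theorems are stated only for simple groups.

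\begin{Theorem}[{\cite[Theorem~4.2]{SV}}]\label{t:prim}
A simple primitive permutation group other than $A_n$, $C_5$ and $PSL(2,8)$ is a relation group.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem~2]{ser}, \cite[Lemma~1]{dol}; see \cite[Theorem~1, Table~2]{DHM}}]\label{t:dist}
Let $H\neq\Alt(\Delta)$ be a nonabelian simple primitive group on $\Delta$. Then $D(H)\le3$, unless $H$ is $PSL(3,2)$, $M_{11}$ or $M_{12}$, of degree $7$, $11$ or $12$ respectively, in which case $D(H)=4$.
\end{Theorem}

\begin{Theorem}[\cite{BP}]\label{t:BP}
The set-transitive groups of degree $n\ge5$ not containing $A_n$ are $AGL(1,5)$ for $n=5$, $PGL(2,5)$ for $n=6$, and $PSL(2,8)$ and $P\Gamma L(2,8)$ for $n=9$.
\end{Theorem}

The first two groups in Theorem~\ref{t:BP} contain odd permutations, and the last two, of orders $504$ and $1512$, do not. The theorem shows that the subgroups of $S_9$ containing $PSL(2,8)$ form the chain
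\begin{equation}\label{e:chain}
PSL(2,8)<P\Gamma L(2,8)<A_9<S_9,
\end{equation}
the second term being the normalizer of the first. The following coloring will serve for both the imprimitive and the intransitive actions of this group.

\begin{Lemma}\label{l:28}
The group $PSL(2,8)$ is defined by a regular coloring with four colors.
\end{Lemma}

\begin{proof}
Let $H=PSL(2,8)$ and $L=P\Gamma L(2,8)$ act on $\F_8\cup\{\infty\}$, and choose $t\in\F_8\setminus\F_2$. Let the color classes of $c$ be $\{\infty\}$, $\{0\}$, $\{1,t\}$ and the rest. The elements of $L$ fixing $\infty$ and $0$ are the maps $z\mapsto az^\sigma$, and they form a group of odd order $21$. One that preserves $\{1,t\}$ therefore fixes both $1$ and $t$, so it is the identity. Hence $L_c=1$, and $L$ does not preserve $c^H$. By \eqref{e:chain}, $c$ defines $H$.
\end{proof}

\section{Transitive imprimitive simple groups}\label{s:ti}

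This section is devoted to the following fact.

\begin{Proposition}\label{p:ti}
Every simple transitive imprimitive permutation group is a relation group.
\end{Proposition}

Let $G\le\Sym(\Omega)$ be such a group. Its degree is not prime, so it is nonabelian. Choose a system $\Delta$ of blocks of size $b\ge2$ on which $G$ acts primitively and nontrivially. Fix a block $\delta\in\Delta$ and a point $\omega\in\delta$, so that $[G_\delta:G_\omega]=b$.

\begin{Lemma}\label{l:blocks}
Let $c\colon\Delta\to\{0,\dots,b\}$ be a coloring that takes the value $b$ and satisfies $c(\delta)=1$ and $G_c\le G_\omega$. If $G^\Delta$ is a relation group, or if $c$ defines $G^\Delta$, then $G$ is a relation group.
\end{Lemma}

\begin{proof}
Let $Q$ be a relation defining $G^\Delta$ if there is one, and let $Q=\varnothing$ otherwise. As $G^\Delta$ is transitive, we may add all singletons to $Q$ without changing $\G(Q)$. Choose $x\subseteq\Omega$ with $x\cap\delta=\{\omega\}$ and $|x\cap\beta|=c(\beta)$ for all $\beta\in\Delta$. Put
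\[
R=\Big\{\bigcup_{\beta\in s}\beta : s\in Q\Big\}\cup x^G,\qquad K=\G(R)\ge G.
\]
Since $|x|>b$, the members of $R$ of size $b$ are exactly the blocks, so $K$ preserves $\Delta$. The set $x$ is not a union of blocks, so $K$ preserves each of the two parts of $R$. Thus $K^\Delta$ preserves both $Q$ and $c^G$, and under either hypothesis $K^\Delta=G^\Delta$. Hence $K=NG$, where $N$ is the kernel of $K$ on $\Delta$.

Let $u\in N$, and write $xu=xg$ with $g\in G$. Comparing intersection sizes gives $cg=cu=c$. So $g$ fixes $\omega$, and therefore also $\delta$. Intersecting $xu=xg$ with $\delta$, we get $\omega u=\omega g=\omega$. Thus the normal subgroup $N$ of the transitive group $K$ fixes a point. It follows that $N=1$ and $K=G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ti}]
A regular coloring for $G^\Delta$ has at least two colors. If it has at most $b+1$, we can rename them as elements of $\{0,\dots,b\}$ including $1$ and $b$, and apply an element of $G$ to get $c(\delta)=1$. It then satisfies the conditions in the first sentence of Lemma~\ref{l:blocks}.

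\smallskip
\emph{Case 1: $G^\Delta=PSL(2,8)$.} The group $G_\delta\cong AGL(1,8)$ has no subgroup of index~$2$. So $b\ge3$, and we use the coloring of Lemma~\ref{l:28}.

\smallskip
\emph{Case 2: $G^\Delta=A_m$.} If $b\ge m-1$, we use an injective coloring. Otherwise $A_{m-1}$ has a proper subgroup of index $b<m-1$, which forces $m=5$ and $b=3$. Then $G_\omega$ is a Sylow $2$-subgroup of $G$, so $G$ is $SL(2,4)$ acting on the $15$ nonzero vectors of $\F_4^2$.

Fix $t\in\F_4\setminus\F_2$, and note that $\det(v,w)$ is symmetric in characteristic~$2$. Let $R$ consist of the triples of proportional vectors, the pairs with determinant $1$, and the complements of the pairs with determinant $t$. These three $G$-invariant families have members of different sizes. So every $k\in\G(R)$ preserves the values $0,1,t$ of the determinant, and hence the fourth value too. Multiplying by an element of $G$, we may assume that $k$ fixes the standard basis $e_1,e_2$. A vector $v$ is determined by $\det(v,e_1)$ and $\det(v,e_2)$, so $k=1$. Thus $\G(R)=G$.

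\smallskip
\emph{Case 3: all other groups.} Now $G^\Delta$ is a relation group by Theorem~\ref{t:prim}, so we are done if $D(G^\Delta)\le b+1$. Otherwise, by Theorem~\ref{t:dist}, $b=2$ and $G^\Delta$ is one of the three groups named there. It is not $M_{12}$, whose point stabilizer $M_{11}$ has no subgroup of index~$2$. In the other two cases we give color $1$ to $\delta$, color $2$ to a triple $T\subseteq\Delta\setminus\{\delta\}$, and color $0$ to the rest. We show that, for a suitable $T$, the group $G_c$ is generated by squares of elements of $G_\delta$. Since $[G_\delta:G_\omega]=2$, this gives $G_c\le G_\omega$, and Lemma~\ref{l:blocks} applies.

For $PSL(3,2)$, acting on the nonzero vectors of $\F_2^3$, let $\delta=e_1$ and $T=\{e_2,e_3,e_1+e_3\}$. Only one pair in $T$ has sum $e_1$, so $G_c$ fixes $e_2$ as well as $e_1$. Hence $G_c=\{1,g^2\}$, where $g\in G_\delta$ maps $e_1,e_2,e_3$ to $e_1,\ e_1+e_2,\ e_2+e_3$.

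For $M_{11}$, take any $T$. By sharp $4$-transitivity, $G_c\cong\Sym(T)$ is generated by involutions. Each of them fixes $\delta$ and a point of $T$, and also a third point because $11$ is odd. The pointwise stabilizer of three points in $M_{11}$ is the quaternion group, whose involution is a square.
\end{proof}

\section{Parallel multiples}\label{s:pm}

For $H\le\Sym(\Delta)$ and $r\ge1$, the \emph{parallel multiple} $H^{(r)}$ is the group $H$ acting on $\Delta\times\{1,\dots,r\}$ through the first coordinate. A subset $x$ of this product is the same thing as a coloring of $\Delta$ from a palette of $2^r$ colors: the color of $\delta$ is $\{i:(\delta,i)\in x\}$. This correspondence respects the action of $\Sym(\Delta)$.

\begin{Lemma}\label{l:mult}
The following are relation groups: $A_n^{(r)}$ for $2^r\ge n\ge3$, and $PSL(2,8)^{(r)}$ and $C_p^{(r)}$ for $r\ge2$ and $p$ prime.
\end{Lemma}

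\begin{proof}
In every case $r\ge2$. Write the group as $H^{(r)}$ with $H\le\Sym(\Delta)$. Let $Q$ consist of all singletons $\{(\delta,1)\}$ and all pairs $\{(\delta,i),(\delta,i+1)\}$. It is a disjoint union of paths, each with one end marked, so $\G(Q)=\Sym(\Delta)^{(r)}$. This settles $C_2^{(r)}$.

In the remaining cases $|\Delta|\ge3$, and $H$ is defined by a coloring with at most $2^r$ colors. For $A_n$ take an injective coloring, and for $PSL(2,8)$ use Lemma~\ref{l:28}. For $C_p$ give colors $1$ and $2$ to two consecutive points and color $0$ to the rest; the orbit of this coloring is the set of arcs of a directed $p$-cycle. Let $x$ be the corresponding subset. Passing to the complement, which only renames the colors, we may assume that $|x|\ge3$. Then $\G(Q\cup x^H)$ is the stabilizer of $x^H$ in $\Sym(\Delta)^{(r)}$, which is $H^{(r)}$.
\end{proof}

\section{Intransitive simple groups}\label{s:is}

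We first find the two subsets that will tie one orbit to another.

\begin{Lemma}\label{l:fact}
Let a nonabelian simple group $G$ act nontrivially on each of the sets $\Delta$ and $\Gamma$. Then $G\ne G_xG_y$ for some $x\subseteq\Delta$ and $y\subseteq\Gamma$.
\end{Lemma}

\begin{proof}
A set of blocks has the same stabilizer as its union. So, passing to orbits and then to block systems, we may assume that both actions are primitive. We claim that
\begin{equation}\label{e:sqrt}
\text{if $G^\Delta\ne\Alt(\Delta)$, then $|G_x|^2<|G|$ for some $x\subseteq\Delta$.}
\end{equation}
By Theorem~\ref{t:dist}, a regular coloring needs at most four colors, that is, two bits. This gives subsets $x,x'$ with $G_x\cap G_{x'}=1$, say with $|G_x|\le|G_{x'}|$. Then
\[
|G_x|^2\le|G_x|\,|G_{x'}|=|G_xG_{x'}|\le|G|.
\]
If $D(G^\Delta)\le3$, we can take $x$ and $x'$ to be two color classes. No element of $G_xG_{x'}$ then sends a point of $x$ into $x'$, so the last inequality is strict by transitivity. If $D(G^\Delta)=4$, then $|G|$ is $168$, $7920$ or $95040$, which is not a square. This proves~\eqref{e:sqrt}.

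If neither action is a natural alternating one, \eqref{e:sqrt} gives $x$ and $y$ with $|G_x|\,|G_y|<|G|$, and we are done. By symmetry, assume that $G^\Gamma=\Alt(\Gamma)$, and suppose that $G=G_xG_y$ for all $x,y$. Then every $G_x$ is set-transitive on $\Gamma$. Apply Theorem~\ref{t:BP} to the proper subgroup $G_\delta$, where $\delta\in\Delta$. It gives $|\Gamma|=9$ and $|G_\delta|\le1512$. Hence $|\Delta|\ge120$ and $G^\Delta\ne\Alt(\Delta)$. Now \eqref{e:sqrt} yields $x$ with $|G_x|^2<9!/2<504^2$, whereas a set-transitive group of degree $9$ has order at least $504$. This is a contradiction.
\end{proof}

\begin{Lemma}\label{l:add}
Let $G\le\Sym(\Omega)$ be a nonabelian simple group without fixed points, let $\Gamma\ne\Omega$ be an orbit, and let $\Delta=\Omega\setminus\Gamma$. If $G^\Delta$ is a relation group, then so is $G$.
\end{Lemma}

\begin{proof}
Let $R_\Delta$ define $G^\Delta$. Let $R_\Gamma$ define $G^\Gamma$ if this is possible, and put $R_\Gamma=\varnothing$ otherwise. In the latter case $G^\Gamma$ is $\Alt(\Gamma)$ or $PSL(2,8)$, by Theorem~\ref{t:prim} and Proposition~\ref{p:ti}. Take $x,y$ from Lemma~\ref{l:fact}. They are nonempty proper subsets of $\Delta$ and $\Gamma$, since $G_x$ and $G_y$ are proper subgroups. Put
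\[
R=R_\Delta\cup R_\Gamma\cup(x\cup y)^G\cup\{\Omega\setminus\{\gamma\}:\gamma\in\Gamma\},\qquad K=\G(R)\ge G.
\]
Only the last family has members of size $|\Omega|-1$, so $K$ preserves $\Gamma$ and $\Delta$. It then preserves each of the first three families, whose members respectively lie in $\Delta$, lie in $\Gamma$, and meet both. In particular $K^\Delta=G^\Delta$. So $K=NG$, where $N$ is the kernel of $K$ on $\Delta$.

Suppose that $N\ne1$. Then $N^\Gamma$ is a nontrivial normal subgroup of $K^\Gamma$. The group $K^\Gamma$ equals $G^\Gamma$, or is $\Alt(\Gamma)$ or $\Sym(\Gamma)$, or is $P\Gamma L(2,8)$ with socle $G^\Gamma$; here we use \eqref{e:chain}. In every case $N^\Gamma\ge G^\Gamma$. So for each $g\in G$ some element of $N$ maps $x\cup y$ to $x\cup yg$. This image equals $(x\cup y)h$ for some $h\in G$, which means that $h\in G_x$ and $hg^{-1}\in G_y$. Therefore $g^{-1}\in G_xG_y$ for all $g\in G$, contrary to the choice of $x$ and $y$. Hence $N=1$ and $K=G$.
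\end{proof}

Lemma~\ref{l:add} needs a relation group to start from. In one case we shall have to start from two orbits.

\begin{Lemma}\label{l:A6}
Let $G\cong A_6$ act on $\Omega=\Delta\cup\Gamma$, where $\Delta$ and $\Gamma$ are inequivalent orbits of size $6$. Then $G$ is a relation group.
\end{Lemma}

\begin{proof}
For $\gamma\in\Gamma$, the stabilizer $G_\gamma$ acts on $\Delta$ as $PSL(2,5)$. By Theorem~\ref{t:prim}, this action is defined by a relation $Q_\gamma$ on $\Delta$. Choosing it for one point $\gamma_0$ and translating, we can arrange that $Q_{\gamma g}=Q_\gamma g$ for all $g\in G$. Let
\[
R=\{s\cup\{\gamma\}:\gamma\in\Gamma,\ s\in Q_\gamma\}\cup\{\Omega\setminus\{\gamma\}:\gamma\in\Gamma\}.
\]
Then $G\le\G(R)$. Any $k\in\G(R)$ preserves the members of size $11$, so it preserves $\Gamma$ and $\Delta$ and satisfies $Q_{\gamma k}=Q_\gamma k$. Multiplying by an element of $G$, we may assume that $k$ fixes $\gamma_0$. It then acts on $\Delta$ as an element of $G_{\gamma_0}$, so after another multiplication it acts trivially on $\Delta$. Now $Q_{\gamma k}=Q_\gamma$, whence $G_{\gamma k}=G_\gamma$ and $\gamma k=\gamma$ for all $\gamma\in\Gamma$. Thus $\G(R)=G$.
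\end{proof}

\section{Results}

The classification now follows quickly.

\begin{Theorem}[Grech and Kisielewicz]\label{th:main}
Let $G$ be a permutation group that is simple as an abstract group, and let $G'$ be the group it induces on the set of points that it moves. Then $G\in BGR(2)$, except when
\begin{enumerate}
\item $G'=A_n^{(r)}$ with $n\ge3$, $n\ne4$ and $1\le r<\log_2n$, or
\item $G'=C_5$ or $G'=PSL(2,8)$.
\end{enumerate}
In these exceptional cases $G$ does not even belong to $BGR$.
\end{Theorem}

\begin{proof}
We begin with the exceptions. If $2^r<n$, every coloring of $n$ points with at most $2^r$ colors is fixed by a transposition. So $A_n^{(r)}$ and $S_n^{(r)}$ have the same orbits on subsets. The same holds for $C_5$ and the dihedral group of order $10$, since every set of vertices of a pentagon is fixed by a reflection. It holds for $PSL(2,8)$ and $S_9$ by Theorem~\ref{t:BP}. Adding fixed points keeps the orbits of the two groups equal. Hence every $G$-invariant function on subsets is invariant under a strictly larger group, and $G\notin BGR$.

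Now assume that $G$ is not exceptional. If $R$ defines a group on $\Delta$, then $R\cup\{\Delta\}$ defines the same group with one fixed point added. So we may assume that $G=G'$. If $G$ is abelian, then $G=C_p^{(r)}$ for a prime $p$. Theorem~\ref{t:prim} covers $r=1$, and Lemma~\ref{l:mult} covers $r\ge2$.

Let $G$ be nonabelian. By repeated use of Lemma~\ref{l:add}, it suffices to find a nonempty union of orbits on which $G$ induces a relation group. By Theorem~\ref{t:prim} and Proposition~\ref{p:ti}, a single orbit will do, unless $G$ acts on every orbit as $PSL(2,8)$ or as some $A_n$. In that case, comparing orders shows that the same group $H$ occurs on every orbit. If all the orbits are equivalent as $G$-sets, then $G=H^{(r)}$, and Lemma~\ref{l:mult} applies because $G$ is not exceptional. Suppose that two orbits are inequivalent. The point stabilizers of $PSL(2,8)$ are its Sylow $2$-normalizers, and for $n\ne6$ the subgroups of index $n$ in $A_n$ are all conjugate. So $H=A_6$, and by Lemma~\ref{l:A6} the union of these two orbits is as required.
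\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} R.~A. Beaumont and R.~P. Peterson, \emph{Set-transitive permutation groups}, Canad. J. Math. 7 (1955), 35--42.

\bibitem{CK} P. Clote and E. Kranakis, \emph{Boolean functions, invariance groups, and parallel complexity}, SIAM J. Comput. 20 (1991), 553--590.

\bibitem{SV} F. Dalla Volta and J. Siemons, \emph{Orbit equivalence and permutation groups defined by unordered relations}, J. Algebraic Combin. 35 (2012), 547--564; arXiv:1010.3536.

\bibitem{DHM} A. Devillers, S. Harper and L. Morgan, \emph{The distinguishing number of quasiprimitive and semiprimitive groups}, Arch. Math. 113 (2019), 127--139; arXiv:1808.08705.

\bibitem{DM} J.~D. Dixon and B. Mortimer, \emph{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{dol} S. Dolfi, \emph{Orbits of permutation groups on the power set}, Arch. Math. 75 (2000), 321--327.

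\bibitem{DuHM} H. Duyan, Z. Halasi and A. Mar\'oti, \emph{A proof of Pyber's base size conjecture}, Adv. Math. 331 (2018), 720--747.

\bibitem{GK} M. Grech and A. Kisielewicz, \emph{Symmetry groups of Boolean functions: simple groups}, arXiv:1910.11806 (2019).

\bibitem{GK2} M. Grech and A. Kisielewicz, \emph{Orbit closed permutation groups, relation groups, and simple groups}, J. Algebraic Combin. 57 (2023).

\bibitem{kis} A. Kisielewicz, \emph{Symmetry groups of Boolean functions and constructions of permutation groups}, J. Algebra 199 (1998), 379--403.

\bibitem{ser} \'A. Seress, \emph{Primitive groups with no regular orbits on the set of subsets}, Bull. London Math. Soc. 29 (1997), 697--704.

\bibitem{wie} H. Wielandt, \emph{Permutation groups through invariant relations and invariant functions}, lecture notes, Ohio State University, 1969.

\end{thebibliography}

\end{document}
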